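\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lam}{\Lambda}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\longc}{,\ldots,}
\newcommand{\longp}{+\dotsb+}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Exp}{{\mathsf E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Universal sets in finite groups]%
  {Universal sets of optimal order \\ in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20D60; secondary: 05B40, 11B13.}

\begin{document}
\baselineskip=16pt

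\begin{abstract}
A subset of a finite group $G$ is $k$-universal if it contains a left
translate of every set of at most $k$ elements. Alon, Bukh, and Sudakov asked
whether $G$ always has such a subset of size at most $c(k)|G|^{1-1/k}$, and
whether $c(k)$ can be chosen independent of $k$. We answer the first question
affirmatively, with $c(k)=O(k)$, for all finite groups except those having a
composition factor of order exceeding $|G|^{1/(3k)}$ which is an exceptional
group of Lie type, or a unitary or orthogonal group of dimension at most
$12k+1$. We answer the second question affirmatively for solvable, symmetric,
and alternating groups, and for special linear and symplectic groups of
bounded dimension. In full generality, both questions remain open.
\end{abstract}

\maketitle

\section{Introduction and summary of results.}\label{s:intro}

Let $G$ be a finite group and $k\ge 2$ an integer. A set $U\seq G$ is called
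\emph{$k$-universal} if for all $g_1\longc g_k\in G$ there is an element
$x\in G$ with $xg_1\longc xg_k\in U$. We denote by $u_k(G)$ the least size of
a $k$-universal set in $G$, and we seek its order of magnitude.

All constants implicit in the $O$-notation are absolute. The alternating
group of degree $n$ is denoted by $\Alt(n)$.

Universal sets were studied by Alon, Bukh, and Sudakov \cite{b:abs} as a
discrete analogue of Kakeya sets; the same quantity appears in a paper of
Ab\'ert \cite{b:a}. Counting and a random construction give, respectively,
the two estimates in
\begin{equation}\label{e:random}
  \tfrac12\,|G|^{1-1/k} \le u_k(G) \le 36\,|G|^{1-1/k}(\ln|G|)^{1/k},
\end{equation}
valid for every non-trivial group; see \cite[Section~1]{b:abs}. Alon, Bukh,
and Sudakov asked whether the logarithm is redundant, in the sense that
\begin{equation}\label{e:question}
  u_k(G) \le c(k)\,|G|^{1-1/k}
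\end{equation}
for all finite groups $G$. If so, they further asked whether $c(k)$ is
bounded.

For $k=2$, estimate \eqref{e:question} was proved by Finkelstein, Kleitman,
and Leighton \cite{b:fkl} and by Kozma and Lev \cite{b:kl}. For general $k$
it is established in \cite{b:abs} for cyclic groups with $c(k)=72$, for
abelian groups with $c(k)=8^{k-1}k$, and for symmetric groups with
$c(k)=(3k+1)!$. For $G=\F_q^n$ with $k$ dividing $n$, a construction of
Kopparty, Lev, Saraf, and Sudan \cite{b:klss} gives $c(k)=k$. Non-cyclic
groups are treated in \cite{b:abs} by passing repeatedly to a subgroup of
index at most $|G|^{1/k}$. Such a subgroup need not exist: if $k\ge 4$ and
$p$ is a large prime, then $\SL_2(p)$ has no proper subgroup of this kind.

To state our first result, we call a finite simple group of Lie type
\emph{irregular} if it is not isomorphic to any of the groups $\PSL_n(q)$ and
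$\PSp_n(q)$. An irregular group $S$ is thus unitary, orthogonal, or
exceptional. (The Suzuki and Ree groups are counted as exceptional, and the
Tits group as sporadic.) If $S$ is unitary or orthogonal, then its
\emph{dimension} is that of its natural module, and its \emph{width} $w(S)$
is the number of vectors in this module. If $S$ is exceptional, we put
$w(S):=|S|$.
\begin{theorem}\label{t:general}
Let $k\ge 2$ be an integer and $G$ a finite group. If $w(S)\le|G|^{1/(3k)}$
for every irregular composition factor $S$ of $G$, then
  $$ u_k(G) = O\big(k\,|G|^{1-1/k}\big). $$
\end{theorem}
Nothing is assumed here about the cyclic, alternating, sporadic, linear, and
symplectic composition factors. The proof relies on the classification of
finite simple groups. Like the constructions of \cite{b:abs,b:klss}, it
divides the freedom in the choice of $x$ into $k$ portions, one for each of
the elements $g_i$. The main new point is that for linear and symplectic
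groups such a division is possible even when no subgroup provides it: we get
it from Dirichlet's box principle, applied to the natural module.

The order formulas show that a unitary or orthogonal group $S$ of dimension
$n$ has $|S|\ge w(S)^{(n-2)/4}$. Hence, composition factors of dimension at
least $12k+2$ satisfy the assumption of Theorem~\ref{t:general}
automatically. If the assumption fails for one of the remaining irregular
factors, defined over $\F_q$, then $\ln|G|<3k\ln w(S)=O(k^2\ln q)$. Using
\eqref{e:random} in this case, we arrive at an estimate valid for all groups.
\begin{corollary}\label{c:all}
Let $k\ge 2$ be an integer and $G$ a finite group. Suppose that every
irregular composition factor of $G$ which is exceptional, or has dimension at
most $12k+1$, is defined over a field of order at most $q$, where $q\ge 2$.
Then
  $$ u_k(G) = O\big( \big(k+(\ln q)^{1/k}\big)\,|G|^{1-1/k} \big). $$
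\end{corollary}

We turn to the second question. The set constructed in
Theorem~\ref{t:general} is a union $U_1\cup\dotsb\cup U_k$ such that one can
always achieve $xg_i\in U_i$ for every $i$. As observed in \cite{b:abs}, this
forces $|U_1|\longp|U_k|\ge k|G|^{1-1/k}$. However, it does not matter which
element is sent to which set. Exploiting this by a random construction in a
small section of the group, we can remove the factor $k$.
\begin{theorem}\label{t:absolute}
Let $k\ge 2$ be an integer. If every composition factor of the finite group
$G$ is cyclic or alternating, then
  $$ u_k(G) = O\big(|G|^{1-1/k}\big). $$
\end{theorem}
In view of \eqref{e:random}, Theorem~\ref{t:absolute} determines $u_k(G)$ up
to an absolute constant factor for all solvable groups and all symmetric
groups. In particular, the factors $8^{k-1}k$ and $(3k+1)!$ quoted above can
be replaced by a constant.

The two methods together give a bound, uniform in $k$ and $q$, for linear and
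symplectic groups.
\begin{theorem}\label{t:linear}
Let $k,n\ge 2$ be integers and $q$ a prime power. If $G$ is one of the groups
$\SL_n(q)$ and $\PSL_n(q)$, or if $n$ is even and $G$ is one of the groups
$\Sp_n(q)$ and $\PSp_n(q)$, then
  $$ u_k(G) = O\big(n6^n\,|G|^{1-1/k}\big). $$
\end{theorem}
For instance, $u_k(\SL_2(q))$ has order of magnitude $q^{3-3/k}$, uniformly
in $k$ and $q$.

Theorems \ref{t:general}, \ref{t:absolute}, and \ref{t:linear} are proved in
Sections \ref{s:general}, \ref{s:absolute}, and \ref{s:linear}, respectively.
The cases that we leave open are discussed in Section~\ref{s:conclusion}. Two
facts about cyclic groups, both coming from \cite{b:abs}, are proved in the
Appendix in the form in which we need them.

\section{Proof of Theorem \ref{t:general}.}\label{s:general}

The \emph{density} of a subset $A$ of a finite group $K$ is
$\mu(A):=|A|/|K|$; the ambient group will always be clear. Following
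\cite{b:abs}, we call a tuple $(A_1\longc A_k)$ of subsets of $K$
\emph{universal} if for all $g_1\longc g_k\in K$ there exists $x\in K$ such
that $xg_i\in A_i$ for every $i\in[1,k]$. The union of the sets of a
universal tuple is $k$-universal.

A \emph{step} is a pair $K>H$ formed by a finite group and a proper subgroup,
and its \emph{mass} is $\ln[K:H]$. A \emph{universal tuple for the step} is a
universal tuple of subsets of $K$, each of which is a union of right cosets of
$H$. If $H$ is normal, this amounts to a universal tuple in $K/H$.

The simplest example is obtained by taking $A_i=H$ for one index $i$, and
$A_j=K$ for all $j\ne i$. When we use this tuple, we say that the step is
\emph{given to} $i$. Tuples for consecutive steps can be combined by the
following variant of \cite[Lemma~2.2]{b:abs}.
\begin{lemma}\label{l:compose}
Let $(A_1\longc A_k)$ be a universal tuple for the step $K>H$, and let
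$(B_1\longc B_k)$ be a universal tuple in $H$. There is a universal tuple
$(C_1\longc C_k)$ in $K$ with $\mu(C_i)=\mu(A_i)\mu(B_i)$ for all $i$. If the
$A_i$ are all equal and the $B_i$ are all equal, then the $C_i$ can be taken
equal too.
\end{lemma}

\begin{proof}
Let $R_i$ be a set of representatives of the right cosets of $H$ contained in
$A_i$, and put $C_i:=B_iR_i$. Given $g_1\longc g_k\in K$, choose $x\in K$ with
$xg_i\in A_i$ for all $i$, and write $xg_i=h_ir_i$ with $h_i\in H$ and
$r_i\in R_i$. If $y\in H$ satisfies $yh_i\in B_i$ for all $i$, then
$yxg_i\in C_i$. The other assertions are clear.
\end{proof}

Thus, universal tuples for the steps of a chain $G=H_0>\dotsb>H_s=\{1\}$
produce a universal tuple in $G$, with the densities multiplied. To make the
$k$ resulting densities nearly equal, we need steps that can be shared among
several indices. We use two kinds of them.

A step $K>H$ is \emph{cyclic} if $H$ is normal in $K$ and $K/H$ is cyclic.
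\begin{lemma}[{\cite[Theorem~2.1]{b:abs}}]\label{l:cyclic}
If $m_1\longc m_k\ge 0$ add up to the mass of a cyclic step, then this step
has a universal tuple with $\mu(A_i)\le 8e^{-m_i}$ for all $i$.
\end{lemma}

Let $V$ be a finite vector space, $Z$ a multiplicative group of $d$ non-zero
scalars, and $\Omega$ the set of $Z$-orbits on $V\stm\{0\}$. Suppose that $K$
acts transitively on $\Omega$ from the right, each element acting as some
linear automorphism of $V$ does, and that $H$ is the stabilizer of a point
$\omega\in\Omega$. In this situation we call $K>H$ a \emph{linear step of
multiplicity $d$}.
\begin{proposition}\label{p:linear}
If $m_1\longc m_k\ge 0$ add up to the mass of a linear step of multiplicity
$d$, then this step has a universal tuple with $\mu(A_i)\le 6de^{-m_i}$ for
all $i$. The set $A_i$ depends only on the step and on $m_i$.
\end{proposition}

\begin{proof}
We identify the additive group of $V$ with $\F_p^N$, where $p$ is the
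characteristic. Since
\begin{equation}\label{e:boxes}
  e^{m_1\longp m_k} = |\Omega| = (|V|-1)/d < |V|,
\end{equation}
for each $i$ we can write $e^{m_i}=p^a\tau$ with an integer $a\in[0,N-1]$ and
a real $\tau\in[1,p)$. Put $j:=\lfloor\tau\rfloor$ and split $\F_p$ into $j$
intervals, each with at most $\lceil p/j\rceil$ elements. Classify the
vectors of $V$ by their first $a$ coordinates and by the interval containing
the next coordinate. This gives a partition $\mathcal P_i$ of $V$ into
$p^aj\le e^{m_i}$ classes.

Let $D_i$ be the set of all differences of two vectors from the same class of
$\mathcal P_i$. The first $a$ coordinates vanish on $D_i$, and the next one
takes at most $2p/j+1\le 3p/j$ values. As $j>\tau/2$, we get
$|D_i|\le 6e^{-m_i}|V|$. Define
  $$ A_i := \{ x\in K\colon \text{the $Z$-orbit $\omega x$ meets $D_i$} \}. $$
This is a union of right cosets of $H$ and, in view of $0\in D_i$,
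  $$ \mu(A_i) \le \frac{|D_i|-1}{|\Omega|} \le d\,\frac{|D_i|}{|V|}
                                                       \le 6de^{-m_i}. $$

Now let $g_1\longc g_k\in K$ act as the linear automorphisms $T_1\longc T_k$.
By \eqref{e:boxes} and the box principle, there are distinct vectors
$v',v''\in V$ such that, for every $i$, the vectors $v'T_i$ and $v''T_i$ lie
in the same class of $\mathcal P_i$. The vector $v:=v'-v''$ is non-zero and
satisfies $vT_i\in D_i$ for all $i$. By transitivity, there exists $x\in K$
with $v\in\omega x$. The orbit $\omega xg_i$ then contains $vT_i$, which means
that $xg_i\in A_i$.
\end{proof}

Linear and symplectic groups can be reduced to their Sylow subgroups by
linear steps alone.
\begin{lemma}\label{l:flag}
Let $G$ be as in Theorem~\ref{t:linear}, and let $p$ be the characteristic of
$\F_q$. There is a chain of at most $n-1$ linear steps leading from $G$ to a
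Sylow $p$-subgroup of $G$. The first step has index at most $q^n$ and
multiplicity at most $n$, and all the others have multiplicity $1$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is $\SL_n(q)$ or $\Sp_n(q)$, acting on $V=\F_q^n$. In
the former case put $s:=n-1$, and let $e_1\longc e_s$ be linearly independent
vectors. In the latter case put $s:=n/2$, and let $e_1\longc e_s$ be a basis
of a maximal totally isotropic subspace. For $j\in[0,s]$ write
$V_j:=\langle e_1\longc e_j\rangle$ and
  $$ H_j := \{ x\in G\colon e_ix\in e_i+V_{i-1}
                                        \text{ for all } i\in[1,j] \}. $$
For $j\in[1,s]$, the group $H_{j-1}$ induces the full special linear group on
$V/V_{j-1}$ in the former case, and the full symplectic group on
$V_{j-1}^\perp/V_{j-1}$ in the latter. These spaces have dimension at least
$2$, so that $H_{j-1}$ is transitive on their non-zero vectors, and $H_j$ is
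the stabilizer of the image of $e_j$. Hence, $H_{j-1}>H_j$ is a linear step
of multiplicity $1$. The group $H_s$ consists of all elements of $G$ which
are unitriangular with respect to the complete flag formed by the $V_j$ (and,
in the symplectic case, the $V_j^\perp$). It is thus a Sylow $p$-subgroup.

The center $Z$ of $G$ consists of at most $n$ scalars and meets $H_1$
trivially. The image of $H_1$ in $G/Z$ is the stabilizer of the orbit $Ze_1$.
Consequently, the images of the $H_j$ form the required chain in $G/Z$.
\end{proof}

We need two standard consequences of the order formulas
\cite[Section~5.1]{b:kli}. If $S$ is a simple group of Lie type in
characteristic $p$ and $P$ is a Sylow $p$-subgroup of $S$, then
$|P|^3\ge|S|$. If, moreover, $S$ is $\PSL_n(q)$ or $\PSp_n(q)$, then
$|P|\ge q^{n^2/4}$.
\begin{lemma}\label{l:chains}
Every finite non-abelian simple group $S$ has a chain of subgroups leading
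from $S$ to $\{1\}$, with the following properties.
\begin{itemize}
\item[(i)] If $S$ is $\Alt(n)$ or sporadic, then every non-cyclic step has
  index at most $n^3$ or $O(1)$, respectively, and is immediately followed by
  a cyclic step.
\item[(ii)] If $S$ is irregular, then the chain consists of steps of index at
  most $w(S)$, followed by cyclic steps of total mass at least
  $\frac13\ln|S|$.
\item[(iii)] If $S$ is $\PSL_n(q)$ or $\PSp_n(q)$, then the chain consists of
  linear steps, followed by cyclic steps of total mass at least
  $\frac13\ln|S|$. The masses $m_j$ and the multiplicities $d_j$ of the linear
  steps satisfy $\sum_j m_j\ln(6d_j)\le 10\ln|S|$.
\end{itemize}
\end{lemma}

(A group falling under more than one heading is assigned to any one of them.)

\begin{proof}
Every solvable group has a chain of cyclic steps leading to $\{1\}$. For (i),
use $\Alt(n)>\Alt(n-3)\times\Alt(3)>\Alt(n-3)$ repeatedly until the degree
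falls below $5$. In a sporadic group, pass directly to a subgroup of order
$2$.

For (ii), if $S$ is exceptional, pass directly to a Sylow $p$-subgroup.
Otherwise, take a maximal flag of totally singular subspaces of the natural
module, and consider the stabilizers of its initial segments. Each member of
the flag is spanned by the previous member and one more vector, whence all
indices are at most $w(S)$. The stabilizer of the whole flag is a Borel
subgroup, which is solvable and contains a Sylow $p$-subgroup.

For (iii), apply Lemma~\ref{l:flag}. The first step contributes to the sum at
most
  $$ n\ln q\cdot\ln(6n) \le 2n^2\ln q \le 8\ln|S|, $$
and the others together contribute at most $\ln 6\cdot\ln|S|<2\ln|S|$.
\end{proof}

The last ingredient is the familiar greedy rule for balancing loads.
\begin{lemma}\label{l:greedy}
Suppose that $w_1\longc w_s,F\ge 0$ satisfy $kw_j\le w_{j+1}\longp w_s+F$ for
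every $j\in[1,s]$, and write $W:=w_1\longp w_s+F$. Place items of weights
$w_1\longc w_s$, in this order, into $k$ bins, each time choosing a bin with
the least current load. Then every final load is at most $W/k$.
\end{lemma}

\begin{proof}
Just after receiving the $j$th item, a bin has load at most
$(w_1\longp w_{j-1})/k+w_j\le W/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Write $\Lam:=\ln|G|$. If $\Lam$ is bounded we can take $U=G$, and if
$k>\ln\Lam$ we can use \eqref{e:random}. We therefore assume that
\begin{equation}\label{e:range}
  \Lam \text{ is sufficiently large, and } k\le\ln\Lam.
\end{equation}

Refine a composition series of $G$ by inserting the preimages of the chains
of Lemma~\ref{l:chains}. Taking preimages preserves masses, cyclic steps, and
linear steps with their multiplicities. The non-cyclic steps coming from part
(i) of the lemma will be called \emph{minor}, and those coming from parts
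(ii) and (iii) \emph{major}. Let $E$ be the total mass of the minor steps,
and $F$ that of the cyclic steps. Summing over the composition factors, we
find
\begin{equation}\label{e:third}
  E+F \ge \Lam/3.
\end{equation}
A composition factor $\Alt(n)$ with $n\ge 5$ has order at least $2^n$, so
that $n\le 2\Lam$. Hence, every minor step has mass at most $4\ln\Lam$. Since
it is followed by a cyclic step of mass at least $\ln 2$, we have
\begin{equation}\label{e:minor}
  E \le 6F\ln\Lam,
\end{equation}
and \eqref{e:third} yields $F\ge\Lam/(21\ln\Lam)$.

We now turn the non-cyclic steps into items. Every minor step, and every
major step of mass at most $\Lam/(3k)$, becomes one item whose weight is its
mass. By the assumption of the theorem, each remaining major step is linear.
If it has mass $m>\Lam/(3k)$ and multiplicity $d$, we \emph{cut} it into
  $$ t := \lceil 3km/\Lam\rceil \le 6km/\Lam $$
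items, each of weight $\max\{0,m/t-\ln(6d)\}$. The total weight of these
items is at least $m-t\ln(6d)$. Let $W$ be the sum of $F$ and the weights of
all items. By Lemma~\ref{l:chains}~(iii),
\begin{equation}\label{e:W}
  W \ge \Lam - \frac{6k}\Lam\cdot 10\Lam = \Lam-60k.
\end{equation}

List first the items coming from major steps, and then the rest. An item of
the former kind has weight $w\le\Lam/(3k)$, so that $kw\le E+F$ by
\eqref{e:third}. For an item of the latter kind, \eqref{e:range} gives
$kw\le 4(\ln\Lam)^2\le F$. Lemma~\ref{l:greedy} therefore distributes the
items into $k$ bins with loads $L_1\longc L_k\le W/k$.

The numbers $W/k-L_i$ are non-negative and add up to $F$. Represent the
cyclic steps by consecutive intervals covering $[0,F]$, of lengths equal to
their masses. Split $[0,F]$ also into consecutive intervals $J_1\longc J_k$,
where $J_i$ has length $W/k-L_i$.

It remains to choose a universal tuple for each step. A step forming a single
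item is given to the index of the bin containing it. To a step that was cut
we apply Proposition~\ref{p:linear} with $m_i:=t_im/t$, where $t_i$ is the
number of its items in the $i$th bin. The density of the $i$th set is then at
most
  $$ \min\{1,6de^{-t_im/t}\}
               \le \exp\big(-t_i\max\{0,m/t-\ln(6d)\}\big). $$
Thus, the product of the $i$th densities over all non-cyclic steps is at most
$e^{-L_i}$.

A cyclic step whose interval lies in some $J_i$ is given to $i$. To any other
cyclic step we apply Lemma~\ref{l:cyclic}, taking for $m_i$ the length of the
intersection of its interval with $J_i$. For a fixed $i$, at most two of
these other steps have $m_i>0$, and when $m_i=0$ we bound the density by $1$.
Thus, the product of the $i$th densities over all cyclic steps is at most
$64e^{L_i-W/k}$.

By Lemma~\ref{l:compose} and \eqref{e:W}, the group $G$ has a universal tuple
$(U_1\longc U_k)$ with
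  $$ \mu(U_i) \le 64e^{-W/k} \le 64e^{60}\,|G|^{-1/k};\quad i\in[1,k]. $$
The union of the $U_i$ is a $k$-universal set of the required size.
\end{proof}

\section{Proof of Theorem \ref{t:absolute}.}\label{s:absolute}

By Theorem~\ref{t:general}, we can assume that $k\ge 4$. Throughout this
section we write
  $$ t := k-1 \quad\text{and}\quad M := 2^{t^3}, $$
and index the tuples by $0,1\longc t$.

We call a tuple $(A_0\longc A_t)$ of subsets of a group $X$ \emph{weakly
universal} if for all $g_0\longc g_t\in X$ there exist $x\in X$ and a
permutation $\pi$ of $[1,t]$ such that $xg_0\in A_0$ and
$xg_{\pi(i)}\in A_i$ for all $i\in[1,t]$. The proof of Lemma~\ref{l:compose}
shows that a weakly universal tuple in a quotient $K/H$, combined with a
universal tuple in $H$, gives a weakly universal tuple in $K$. Indeed, once
$x$ and $\pi$ are chosen, we renumber the elements $g_i$ and continue as
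before.

The factor $k$ is saved in the following proposition. Its proof modifies the
random construction behind \eqref{e:random}.
\begin{proposition}\label{p:select}
Every group $X$ of order $N\in[M,M^3]$ has a weakly universal tuple with
$A_0=X$ and $\mu(A_i)\le 400\,t^{-1}N^{-1/t}$ for all $i\in[1,t]$.
\end{proposition}

\begin{proof}
Put $\rho:=100\,t^{-1}N^{-1/t}$, and notice that
$t\rho\le 100\cdot 2^{-t^2}<1/2$. Choose sets $B_1\longc B_t\seq X$ at random,
including each element in each set independently with probability $\rho$.

Fix \emph{distinct} elements $g_1\longc g_t\in X$. For $x\in X$, let $Y_x$ be
the number of permutations $\pi$ with $xg_{\pi(i)}\in B_i$ for all $i$. Then
  $$ \Exp Y_x = t!\,\rho^t \ge (t\rho/e)^t \ge 36^t/N. $$
At most $t^j$ permutations differ from a given one in exactly $j$ places,
whence
  $$ \Exp Y_x^2 \le \Exp Y_x\cdot\sum_{j\ge 0}(t\rho)^j \le 2\Exp Y_x. $$
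By the Cauchy--Schwarz inequality, $Y_x>0$ with probability at least
$36^t/(2N)$.

For a given $x$, the translate $\{x'g_1\longc x'g_t\}$ meets
$\{xg_1\longc xg_t\}$ for at most $t^2$ values of $x'$. We can therefore find
at least $N/t^2$ pairwise disjoint translates, and the corresponding
variables $Y_x$ are independent. The probability that all of them vanish is
at most $\exp(-36^t/(2t^2))$. There are at most $N^t<e^{3t^4}$ choices for
$g_1\longc g_t$, and $36^t/(2t^2)>3t^4+1$ for $t\ge 3$. Consequently, with
probability at least $1-1/e$, every choice has $Y_x>0$ for some $x$. By
Chebyshev's inequality, the probability that $\mu(B_i)>2\rho$ for some $i$ is
at most $t/(\rho N)<1/2$. We fix sets $B_i$ which serve all tuples of
distinct elements and satisfy $\mu(B_i)\le 2\rho$.

To deal with repetitions among $g_1\longc g_t$, we use a $(t-1)$-universal
set $B\seq X$. By \eqref{e:random}, it can be chosen so that
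\begin{align*}
  \mu(B) &\le 36\,(\ln N)^{1/(t-1)}\,N^{-1/(t(t-1))}\,N^{-1/t} \\
         &\le 36\,(3t^3)^{1/(t-1)}\,2^{-t}\,N^{-1/t}
                                             \le 200\,t^{-1}N^{-1/t}.
\end{align*}
The sets $A_i:=B_i\cup B$ have the required properties.
\end{proof}

A large cyclic group may have no quotient of order in $[M,M^3]$. We get
around this by changing the modulus, as in the proof of
\cite[Theorem~2.1]{b:abs}.
\begin{lemma}\label{l:transfer}
Let $N$ and $N'$ be positive integers with $N\le N'\le 2N$. If $\Z/N'\Z$ has
a universal (respectively, weakly universal) tuple, then so does $\Z/N\Z$,
with each density multiplied by at most $4$.
\end{lemma}

\begin{corollary}\label{c:select}
Let $X$ be a group of order at least $M$. Put $\sigma:=\ln|X|$ if
$|X|\le M^3$; otherwise, assume that $X$ is cyclic and put $\sigma:=\ln M$.
Whenever $m_0\longc m_t\ge 0$ add up to $\ln|X|-\sigma$, the group $X$ has a
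weakly universal tuple with
  $$ \mu(A_0) = O(e^{-m_0}) \quad\text{and}\quad
          \mu(A_i) = O\big(t^{-1}e^{-m_i-\sigma/t}\big);\quad i\in[1,t]. $$
\end{corollary}

\begin{proof}
For $|X|\le M^3$ this is Proposition~\ref{p:select}. Otherwise, let $N'$ be
the power of $2$ with $|X|\le N'<2|X|$. The group $\Z/N'\Z$ has a quotient of
order $M$, to which we apply Proposition~\ref{p:select}. To the kernel we
apply Lemma~\ref{l:cyclic}, after increasing $m_0$ by $\ln(N'/|X|)$. We
combine the two tuples and return to $X$ by Lemma~\ref{l:transfer}.
\end{proof}

The permutation has to be chosen before the elements are distributed among
the sets. For this reason we need a suitable section near the top of $G$.
\begin{lemma}\label{l:section}
Let $G$ be as in Theorem~\ref{t:absolute}, and suppose that $\Lam=\ln|G|$
satisfies \eqref{e:range}. There are subgroups $H\trianglelefteq K\le G$ such
that $\ln[G:K]\le(\ln\Lam)^5$, the group $K/H$ satisfies the assumptions of
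Corollary~\ref{c:select}, and every composition factor of $H$ is cyclic or
alternating.
\end{lemma}

\begin{proof}
By \eqref{e:range} we have $|G|\ge M^2$. Let $G_j$ be the first term of a
chief series $G=G_0>G_1>\dotsb$ with $[G:G_j]\ge M^2$. If $[G:G_j]\le M^3$,
take $K:=G$ and $H:=G_j$.

Otherwise, $G_{j-1}/G_j$ has order greater than $M$, and it is a direct power
of a simple group $T$. If $|T|\le M$, then this direct power has a quotient of
order in $[M,M^2]$. If $|T|>M$ and $T$ is cyclic, then it has the quotient
$T$. In both cases we take $K:=G_{j-1}$, and let $H$ be the kernel of the map
onto this quotient.

Finally, suppose that $T=\Alt(n)$ and $|T|>M$. Let $r$ be the least integer
with $r!/2\ge M$; then $r\le n$, $r\le t^3+2$, and $r!/2<rM\le M^2$. Fix a
homomorphism of $G_{j-1}$ onto $\Alt(n)$, and let $K$ and $H$ be the preimages
of $\Alt(r)\times\Alt(n-r)$ and $\Alt(n-r)$, respectively. Then
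$K/H\cong\Alt(r)$ and $[G_{j-1}:K]\le n^r\le(2\Lam)^r$.

In every case, the assertion about the composition factors of $H$ is
immediate, and $\ln[G:K]\le 2t^3+(t^3+2)\ln(2\Lam)\le(\ln\Lam)^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:absolute}]
As before, we can assume \eqref{e:range}. Let $K$ and $H$ be as in
Lemma~\ref{l:section}, and define $\sigma$ by applying
Corollary~\ref{c:select} to $X:=K/H$. Refine a composition series of $H$ by
Lemma~\ref{l:chains}~(i), so that every step is cyclic or minor. Let $E$ be
the total mass of the minor steps. This time, let $F$ be the total mass of
the cyclic steps plus $\ln|X|-\sigma$. Then
  $$ \Lam = \ln[G:K]+\sigma+E+F, $$
and \eqref{e:minor} remains valid. Since $\sigma\le 3t^3$, we obtain
$F\ge\Lam/(8\ln\Lam)$.

Form one item of weight $\ln[G:K]$, then $t$ items of weight $\sigma/t$, and
then one item for each minor step, of weight equal to its mass. All weights
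are at most $(\ln\Lam)^5\le F/k$. Hence, Lemma~\ref{l:greedy} applies with
$W=\Lam$. In following the greedy rule, we can put the first item into bin
$0$ and the next $t$ items into bins $1\longc t$, one in each. Denote the
final loads by $L_0\longc L_t$.

Split $[0,F]$ into consecutive intervals $J_0\longc J_t$, where $J_i$ has
length $\Lam/k-L_i$. Cover $[0,F]$ also by an interval $I$ of length
$\ln|X|-\sigma$, followed by intervals representing the cyclic steps of $H$.
For the steps of $H$, choose universal tuples exactly as in the proof of
Theorem~\ref{t:general}. For $X$, use Corollary~\ref{c:select} with $m_i$
equal to the length of $I\cap J_i$. Combining these tuples, we get a weakly
universal tuple $(B_0\longc B_t)$ in $K$ with
  $$ \mu(B_0) = O\big([G:K]\,e^{-\Lam/k}\big) \quad\text{and}\quad
          \mu(B_i) = O\big(t^{-1}e^{-\Lam/k}\big);\quad i\in[1,t]. $$

Let $R$ be a set of representatives of the right cosets of $K$ in $G$, and
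put
  $$ U := B_0\cup B_1R\cup\dotsb\cup B_tR. $$
Then
  $$ \frac{|U|}{|G|} \le \frac{\mu(B_0)}{[G:K]}+\mu(B_1)\longp\mu(B_t)
                                                 = O\big(|G|^{-1/k}\big). $$
Given $g_0\longc g_t\in G$, write $g_0^{-1}g_i=h_ir_i$ with $h_i\in K$ and
$r_i\in R$, for $i\in[1,t]$. Weak universality, applied to
$1,h_1\longc h_t$, gives $y\in B_0$ such that each $yh_i$ lies in
$B_1\cup\dotsb\cup B_t$. Thus, $yg_0^{-1}g_i\in U$ for every $i\in[0,t]$, and
$U$ is $k$-universal.
\end{proof}

\section{Proof of Theorem \ref{t:linear}.}\label{s:linear}

Take the chain of Lemma~\ref{l:flag}, leading from $G$ to a Sylow subgroup
$P$. To each step, of mass $m$ and multiplicity $d$, apply
Proposition~\ref{p:linear} with $m_1=\dotsb=m_k=m/k$. This gives a universal
tuple consisting of $k$ copies of one set, of density at most $6de^{-m/k}$.
Since $P$ is solvable, Theorem~\ref{t:absolute} provides a $k$-universal set
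in $P$ of density $O(|P|^{-1/k})$, and $k$ copies of this set form a universal
tuple in $P$. By the last assertion of Lemma~\ref{l:compose}, the group $G$
has a $k$-universal set of density at most
  $$ n6^{n-1}\,[G:P]^{-1/k}\cdot O\big(|P|^{-1/k}\big)
                                       = O\big(n6^n\,|G|^{-1/k}\big), $$
as required.\hfill$\Box$

\section{Conclusion.}\label{s:conclusion}

For fixed $k$, we have shown that the counting bound gives the correct order
of $u_k(G)$, unless $G$ has a large composition factor belonging to one of
finitely many families of groups of Lie type. For groups built from cyclic
and alternating factors, and for special linear and symplectic groups of
bounded dimension, this holds uniformly in $k$.

Two gaps separate these results from a complete answer to the questions of
\cite{b:abs}. The first concerns irregular groups of bounded rank over large
fields, such as $\PSU_3(q)$ with $q\to\infty$ and $k$ large but fixed.
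Proposition~\ref{p:linear} depends on the fact that any non-zero difference of
two vectors lies in the orbit we started with. For a group preserving a
Hermitian or quadratic form this fails, since the box principle gives no
control over the value of the form at the difference. We do not know whether
\eqref{e:question} is true for these groups.

The second gap concerns uniformity in $k$. For $\SL_n(q)$,
Theorems~\ref{t:general} and~\ref{t:linear} give \eqref{e:question} with a
factor $O(\min\{k,n6^n\})$. The method of Section~\ref{s:absolute} requires a
subgroup of small index having a suitable quotient, and there may be none when
$q$ is very large compared with $n$ and $k$. Whether this factor can be
replaced by an absolute constant remains open.

\section*{Appendix: proofs of the lemmas on cyclic groups.}

The arguments below are those of \cite{b:abs}.

\begin{proof}[Proof of Lemma \ref{l:transfer}]
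For $A\seq\Z/N'\Z$, let $\tilde A$ be the image in $\Z/N\Z$ of the set of
integers in $[0,2N')$ whose residue modulo $N'$ lies in $A$. Then
$|\tilde A|\le 2|A|$, whence $\mu(\tilde A)\le 4\mu(A)$. Represent given
elements of $\Z/N\Z$ by integers $g_i\in[0,N)$, and let the integer
$x\in[0,N')$ represent a translation serving their residues modulo $N'$. All
sums $x+g_i$ lie in $[0,2N')$. Therefore, if the residue of $x+g_i$ modulo
$N'$ belongs to $A_j$, then its residue modulo $N$ belongs to $\tilde A_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cyclic}]
Let $N$ be the index of the step, and for $i\in[0,k]$ put
$b_i:=\lceil(m_1\longp m_i)/\ln 2\rceil$. The number $N':=2^{b_k}$ satisfies
$N\le N'<2N$, and $\Z/N'\Z$ has a chain of $b_k$ steps of index $2$. Give
$b_i-b_{i-1}$ of these steps to the index $i$. By Lemma~\ref{l:compose}, we
obtain a universal tuple in $\Z/N'\Z$ with densities
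$2^{b_{i-1}-b_i}<2e^{-m_i}$. Lemma~\ref{l:transfer} completes the proof.
\end{proof}

\end{document}
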